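\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\VO}{VO}
\DeclareMathOperator{\Tay}{Tay}
\DeclareMathOperator{\Tr}{Tr}

\title{Locally rank 3 graphs with almost simple local action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is locally rank 3 if it admits a group of automorphisms whose vertex stabilisers act transitively with rank 3 on the neighbourhoods. Bamberg, Devillers, Fawcett and Praeger classified the connected non-complete graphs of girth 3 for which this local action is that of a symmetric or alternating group on pairs, and they asked for an analogue for Grassmann graphs. In this paper, we carry out the classification for all almost simple primitive local actions, up to finitely many exceptions. For all but three families of local graphs, the proof assumes no symmetry at all. We also settle the Grassmann case without exceptions: for $n\geq 5$, a locally $J_q(n,2)$ graph exists only when $q=2$, and the alternating forms graph is the only connected one that is locally rank 3.
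\end{abstract}

\maketitle

\section{Introduction}

A graph $\Gamma$ is \textit{locally} $\Delta$ if the neighbours of each vertex induce a copy of the graph $\Delta$. Several of the best known classifications of locally $\Delta$ graphs concern graphs $\Delta$ with a rank 3 group of automorphisms. Examples are the work of Buekenhout and Hubaut on locally polar graphs \cite{BH} and that of Hall and Shult on locally cotriangular graphs \cite{HS}.

Bamberg, Devillers, Fawcett and Praeger \cite{BDFP} call a graph $\Gamma$ without isolated vertices \textit{locally rank 3 with respect to} $G\leq\Aut(\Gamma)$ if the \textit{local action} $G_x^{\Gamma(x)}$ is transitive of rank 3 for every vertex $x$. For a connected non-complete graph of girth 3, this says that $G_x$ is transitive both on the triangles and on the $2$-geodesics starting at $x$ \cite[Proposition 5.4]{BDFP}. It is thus the counterpart of $2$-arc transitivity for graphs with triangles.

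A primitive rank 3 group is almost simple, affine, or preserves a square grid. The results of \cite{BDFP} deal with the first infinite family of almost simple groups, the symmetric and alternating groups acting on pairs. In this paper, we deal with all of the other infinite families.

\subsection*{Locally rank 3 graphs}
Our main result is the following. The graphs are described in \S\ref{graphs}, and a bar denotes the complement.

\begin{thm}\label{main}
There is a constant $k_0$ with the following property. Let $\Gamma$ be a connected non-complete graph of girth $3$ and valency at least $k_0$. Then $\Gamma$ is locally rank $3$ with respect to a group whose local action is primitive and almost simple if and only if $\Gamma$ is one of the following.
\begin{itemize}
\item[(i)] A halved cube, a halved folded cube, or the complement of a triangular graph.
\item[(ii)] The alternating forms graph $\Alt(n,2)$.
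\item[(iii)] The affine polar graph $\VO^\pm_{2m}(2)$ or its complement.
\item[(iv)] The Taylor graph $\Tay(\Delta)$, where $\Delta$ or $\overline\Delta$ is one of the polar graphs $\Sp_{2m}(2)$, $\Or^\pm_{2m}(2)$.
\item[(v)] The orthogonality graph $N(V)$ on the unit points of an orthogonal space $V$ over $\F_2$ or $\F_3$, or of a unitary space $V$ over $\F_4$.
\end{itemize}
In particular, every such graph is distance-transitive.
\end{thm}

Some bound on the valency is needed, as the Golay code graphs of \cite{BDFP}, the McLaughlin graph and the Fischer graphs show. We have not computed $k_0$. By work of Chen \cite[\S1.4]{Chen}, the diameter of a connected graph that is locally a given primitive rank 3 graph is bounded. So Theorem \ref{main} leaves out only finitely many graphs.

For most local graphs we prove much more, since we assume nothing about $\Aut(\Gamma)$. An \textit{almost simple rank 3 graph} is either of the two orbital graphs of an almost simple primitive group of rank 3.

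\begin{thm}\label{free}
Let $\Delta$ be an almost simple rank $3$ graph with at least $k_0$ vertices. Suppose that $\Delta$ is not a triangular graph $T_n$, a Grassmann graph $J_2(n,2)$, or the collinearity graph of a generalised quadrangle. Then a locally $\Delta$ graph exists if and only if $\Delta$ appears in Table \ref{tab}, and the connected locally $\Delta$ graphs are those listed there.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
$\Delta$ & $\Gamma$\\
\hline
$\overline T_n$ & $\overline T_{n+2}$\\
$\Sp_{2m}(2)$ & $N^+_{2m+2}(2)$, $N^-_{2m+2}(2)$, $\Tay(\Delta)$\\
$\Or^\varepsilon_{2m}(2)$ & $\VO^\varepsilon_{2m}(2)$, $\Tay(\Delta)$\\
$\overline{\Sp_{2m}(2)}$, $\overline{\Or^\varepsilon_{2m}(2)}$ & $\Tay(\Delta)$\\
$\overline{N^\varepsilon_{2m}(2)}$ & $\overline{\VO^\varepsilon_{2m}(2)}$\\
$N(V)$ with $V$ over $\F_3$ or $\F_4$ & $N(\la e\ra\perp V)$ with $e$ a unit vector\\
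\hline
\end{tabular}
\smallskip
\caption{The connected locally $\Delta$ graphs $\Gamma$}
\label{tab}
\end{table}

The first three rows of the table are due to Hall and Shult \cite{HS} and Buekenhout and Hubaut \cite{BH}. These papers and Pasechnik's paper \cite{PasPolar} also cover $N^\pm_{2m}(2)$ and the collinearity graphs of polar spaces of rank at least 3. The last row is due to Pasechnik over $\F_3$ \cite{Pas3}; see \cite{PasU} for the unitary graphs. We include a short proof of that row in large dimension. The main content of Theorem \ref{free} is that the table is complete.

\subsection*{Locally Grassmann graphs}
The \textit{Grassmann graph} $J_q(n,2)$ has the lines of $\PG(n-1,q)$ as vertices, two being adjacent when they meet. The first open problem of \cite{BDFP} is to find the locally rank 3 graphs that are locally $J_q(n,2)$. It is also noted there that Kabanov, Makhnev and Paduchikh have asserted, without proof, that locally Grassmann graphs require $q=2$. We solve the problem and prove the assertion.

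\begin{thm}\label{grass}
Let $n\geq5$ and let $q$ be a prime power.
\begin{itemize}
\item[(i)] A locally $J_q(n,2)$ graph exists if and only if $q=2$.
\item[(ii)] A connected locally $J_2(n,2)$ graph is locally rank $3$ if and only if it is $\Alt(n,2)$.
\item[(iii)] No graph is locally $\overline{J_q(n,2)}$.
\end{itemize}
\end{thm}

The graph $J_q(4,2)$ is the collinearity graph of a polar space of rank 3, so the locally $J_q(4,2)$ graphs are known from \cite{BH,PasPolar}. The closest earlier result to (ii) is that of Munemasa, Pasechnik and Shpectorov \cite{MPS}. They showed that a connected locally $J_2(n,2)$ graph with the same parameters $c_2$ and $a_2$ as $\Alt(n,2)$ is covered by $\Alt(n,2)$ or by a quadratic forms graph. Our proof does not use their result.

The proofs share one method. The common neighbours of an edge $xy$ lie in two local graphs, and so inherit two geometric structures. We show that these structures agree, and then compare the three local graphs at the vertices of a triangle. Usually this gives a contradiction. When it does not, it provides coordinates for $\Gamma$.

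\subsection*{Open problems}
It remains to find the exceptions of small valency, and to treat local actions of affine and grid type. The affine case will look different, since the non-collinearity graph of the polar space $\Or^\pm_{2m}(q)$ is locally rank 3 for every $q$. We also do not know whether generalised quadrangles have to be excluded from Theorem \ref{free}.

\subsection*{Outline}
In \S\ref{prelim}, we describe the graphs and geometries involved and state the classification results that we quote. We treat collinearity graphs in \S\ref{coll} and their complements in \S\ref{noncoll}; together these sections prove Theorem \ref{grass}. The remaining graphs are defined by forms over small fields and are treated in \S\ref{forms}. Theorems \ref{main} and \ref{free} are proved in \S\ref{final}. They depend on the classification of the finite simple groups through the lists of rank 3 groups and of $3$-transitive groups.

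\section{Preliminaries}\label{prelim}

\subsection{Notation and basic definitions}
Graphs are finite, simple and non-empty, and maps act on the right. We write $\Gamma(x)$ and $\Gamma_2(x)$ for the sets of vertices at distance 1 and 2 from $x$, and we identify a set of vertices with the subgraph that it induces. For a set $C$ of vertices, $C^\perp$ is the set of vertices equal or adjacent to every member of $C$. The \textit{closure} of a clique $C$ is $C^{\perp\perp}$, and $C$ is \textit{closed} if it equals its closure.

\subsection{Geometries}
In this paper, a \textit{Lie geometry} is a point-line geometry of one of the following two types.
\begin{itemize}
\item[(P)] The polar space of a finite non-degenerate symplectic, orthogonal or unitary space of Witt index at least 2, other than the grid $\Or^+_4(q)$; or the dual of the unitary polar space of dimension 5. Those of rank 2 are thick generalised quadrangles.
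\item[(G)] The Grassmannian of lines of $\PG(n-1,q)$ with $n\geq5$, whose lines are the planar pencils; the half-spin geometry $D_{5,5}(q)$; or the geometry $E_{6,1}(q)$.
\end{itemize}
Each line has $s+1$ points for a prime power $s$, and $s=q$ in type (G). We regard a point as collinear with itself, and $\perp$ refers to the collinearity graph. The following facts are standard; see \cite{BCN,BVM}.
\begin{itemize}
\item[(L1)] For each point $p$, the set $p^\perp$ is a subspace: it contains none, one or all of the points of each line. In type (P), it meets every line. A set of pairwise collinear points spans a singular subspace, which is a projective space of order $s$.
\item[(L2)] Lines are closed cliques. In type (P), all singular subspaces are closed. In type (G), there is a closed singular plane.
\end{itemize}

The lines can still be recognised after a subspace has been removed.

\begin{lemma}\label{lines}
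Let $Z$ be a subspace of a Lie geometry, and let $a,b\notin Z$ be distinct points of a line $\ell$. A point $c\notin Z$ lies on $\ell$ if and only if it is collinear with every point of $\{a,b\}^\perp\setminus Z$.
\end{lemma}

\begin{proof}
The points of $\ell$ have this property by (L1). Suppose that $c\notin\ell$ has it. Then $c$ is collinear with $a$ and $b$. As $\ell$ is closed, some $d\in\ell^\perp$ is not collinear with $c$. The plane $\pi$ spanned by $\ell$ and $d$ meets $c^\perp$ in $\ell$, and it meets $Z$ in a proper subspace. A projective plane is not the union of two proper subspaces, so some point of $\pi\setminus Z$ is not collinear with $c$, a contradiction.
\end{proof}

\subsection{Graphs of Theorems \ref{main} and \ref{free}}\label{graphs}
The triangular graph $T_n$ is the line graph of $K_n$. For the graphs in Theorem \ref{main}(i), see \cite[\S2]{BDFP}. The graph $\Alt(n,2)$ has vertex set $\bigwedge^2\F_2^n$, two vertices being adjacent when their difference is a non-zero product $a\wedge b$. It is locally $J_2(n,2)$ and distance-transitive \cite[\S9.5]{BCN}.

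Let $B$ be a non-degenerate alternating form on $\F_2^{2m}$, and let $Q$ be a quadratic form of type $\varepsilon$ with polar form $B$. The graphs $\Sp_{2m}(2)$, $\Or^\varepsilon_{2m}(2)$ and $N^\varepsilon_{2m}(2)$ have as vertices the non-zero vectors, the non-zero singular vectors and the non-singular vectors respectively. In each of them, distinct vertices are adjacent when they are orthogonal. The graph $\VO^\varepsilon_{2m}(2)$ has vertex set $\F_2^{2m}$, with $u\neq v$ adjacent when $Q(u+v)=0$.

Let $\Delta$ be $\Sp_{2m}(2)$, $\Or^\varepsilon_{2m}(2)$ or the complement of one of these. Let $X$ be its vertex set, and let $\delta\in\F_2$ be the value of $B$ on adjacent pairs. The \textit{Taylor graph} $\Tay(\Delta)$ has vertex set $(X\cup\{0\})\times\F_2$, where $(u,i)$ and $(v,j)$ are adjacent when $u\neq v$ and $B(u,v)+i+j=\delta$. It is vertex-transitive. Indeed, $(u,i)\mapsto(u,i+1)$ is an automorphism, and for $c\in X$ so is the map $(u,i)\mapsto(u+c,i+B(u,c))$, followed in the orthogonal case by a symplectic map taking the form $Q+B(c,\cdot)$ to $Q$.

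Let $V$ carry a non-degenerate symmetric form $B$ over $\F_3$, or a non-degenerate Hermitian form $B$ over $\F_4$, and put $Q(v):=B(v,v)$. A \textit{unit point} is a point $\la v\ra$ with $Q(v)=1$; this does not depend on the choice of $v$. The graph $N(V)$ has the unit points as vertices, adjacent when orthogonal. For an orthogonal space $V$ over $\F_2$ as above, $N(V)$ means $N^\varepsilon_{2m}(2)$.

In large dimension, Witt's theorem shows that the graphs in Theorem \ref{main}(iii)--(v) have the local graphs given in Table \ref{tab}, that they are distance-transitive, and that the evident classical group acts with rank 3 on each neighbourhood.

We need one more family. Let $q\in\{4,8\}$, let $Q$ be a quadratic form of type $\varepsilon$ on $\F_q^{2m}$ with non-degenerate polar form $B$, and let $\Tr$ be the trace to $\F_2$. The quadratic forms of type $\varepsilon$ with polar form $B$ are the forms $Q_a:=Q+B(a,\cdot)^2$ with $\Tr Q(a)=0$. We identify $Q_a$ with $a$, and we call $a$ and $b$ \textit{tangent} if $Q_a(a+b)=0$, that is, if
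\begin{equation}\label{tangent}
Q(a)+Q(b)+B(a,b)+B(a,b)^2=0.
\end{equation}
Let $F^\varepsilon_{2m}(q)$ be the graph on these forms in which distinct tangent forms are adjacent. Its vertices correspond to the non-degenerate hyperplanes of type $\varepsilon$ in an orthogonal space of dimension $2m+1$.

\subsection{Quoted results}
The almost simple primitive rank 3 groups were determined by Bannai \cite{Ban}, Kantor and Liebler \cite{KL}, and Liebeck and Saxl \cite{LS}; see also \cite[Chapter 11]{BVM}. We need only the infinite families.

\begin{thm}\label{list}
With finitely many exceptions, an almost simple primitive group of rank $3$ has one of the following as an orbital graph, and its socle is the corresponding alternating group or simple group of Lie type: $T_n$; the collinearity graph of a Lie geometry; $N(V)$ with $V$ over $\F_2$, $\F_3$ or $\F_4$; or $F^\pm_{2m}(q)$ with $q\in\{4,8\}$.
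\end{thm}

\begin{thm}[{\cite{BH,HS}; see also \cite{CP}}]\label{known}
Let $n\geq7$ and $m\geq3$. If $\Delta$ is $\overline T_n$, $\Sp_{2m}(2)$ or $\Or^\varepsilon_{2m}(2)$, then the connected locally $\Delta$ graphs are those given in Table \ref{tab}.
\end{thm}

\section{Collinearity graphs}\label{coll}

In this section, $\Gamma$ is locally the collinearity graph of a Lie geometry $\cS$, and $\cS_x$ denotes the copy of $\cS$ on $\Gamma(x)$.

If $C$ is a clique of $\Gamma$ with $x\in C$ and $|C|\geq2$, then the closure of $C$ consists of $x$ and the closure of $C\setminus\{x\}$ in $\Gamma(x)$. So the closure of a triangle has $s+2$ vertices. We call it a \textit{circle}. Each triangle lies in a unique circle, and the circles on $x$ correspond to the lines of $\cS_x$. The next lemma is Hughes' condition for extending a projective plane \cite{Hug}, applied as in \cite{BH}.

\begin{lemma}\label{s24}
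If $\cS$ is not a generalised quadrangle, then $s\in\{2,4\}$.
\end{lemma}

\begin{proof}
By (L2), $\Gamma$ has a closed clique with $s^2+s+2$ vertices. Its circles form a $3$-$(s^2+s+2,s+2,1)$ design, with $(s^2+s+2)(s^2+s+1)/(s+2)$ blocks. Thus $s+2$ divides 12, and $s$ is a prime power.
\end{proof}

Suppose that $\Gamma$ is locally $J_q(n,2)$ with $n\geq5$. For each vertex $x$, we identify $\Gamma(x)$ with the set of lines of a projective space $\PG(V_x)$. The maximal cliques of $\Gamma$ have two sizes. The \textit{large} cliques on $x$ correspond to the points of $\PG(V_x)$, and the \textit{small} cliques on $x$ correspond to its planes. Each circle is the intersection of a unique large clique and a unique small clique. The small cliques on an edge $xy$ are thus the points of $\PG(V_x/y)$, and also the points of $\PG(V_y/x)$.

\begin{lemma}\label{columns}
If $q=4$, then $\PG(V_x/y)$ and $\PG(V_y/x)$ have the same lines.
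\end{lemma}

\begin{proof}
A line of $\PG(V_y/x)$ has the form $(x+w)/x$, where $w\in\Gamma(y)\cap\Gamma_2(x)$. Let $M:=\Gamma(x)\cap\Gamma(w)$. For $y'\in M$, the neighbours of $y'$ in $M$ are the 25 transversals of the skew lines $x$ and $w$ of $\PG(V_{y'})$. Hence exactly five small cliques on $xy'$ contain further members of $M$, and each contains five. Also, a circle on $xy'$ contains at most one further member of $M$.

Now view $M$ as a set of lines of $\PG(V_x)$. We have shown that a plane containing two lines of $M$ contains exactly six, no three of them concurrent. Call such a plane \textit{full}. The five full planes on $y$ are the points of $(x+w)/x$, and we must show that they lie in a solid.

Let $W$ be the solid spanned by two of them. Let $M'$ be the connected component of $y$ in the graph on the lines of $M$ in $W$. Suppose that $y'\in M'$ lies in $j$ full planes of $W$. Each of these planes contains exactly one more line of $M$ through any given point of $y'$, so that point is on $j+1$ lines of $M'$. By connectivity, $j$ does not depend on $y'$. We have $2\leq j\leq5$, and we claim that $j=5$.

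Let $\pi$ be a full plane of $W$ containing lines of $M'$. Its six lines meet in 15 points, each on $j-1$ further lines of $M'$. Also, $W$ has 85 planes, five on each line. Therefore
\[
|M'|\geq6+15(j-1)\qquad\text{and}\qquad |M'|\,(5-j+j/6)\leq85.
\]
This excludes $j=3$. If $j=4$, then $|M'|=51$, and for every choice of $\pi$, each line of $M'$ outside $\pi$ meets exactly two of the six lines in $\pi$. So $M'$ is strongly regular with parameters $(51,20,7,8)$. Its eigenvalue 3 would have multiplicity $180/7$, which is absurd.

Suppose that $j=2$. Let $\ell_1,\ldots,\ell_6$ be the lines of $M'$ in $\pi$, and let $\pi_i$ be the other full plane of $W$ on $\ell_i$. The third line of $M'$ through $\ell_i\cap\ell_k$ is $\pi_i\cap\pi_k$. Hence each of the seven planes $\pi,\pi_1,\ldots,\pi_6$ meets the others in six distinct lines of $M'$, and so no four of the planes share a point. Dually, we obtain seven vectors in $\F_4^4$, any four of them independent. Their linear relations form a $[7,3,5]$-code, and the columns of a generator matrix are seven points of $\PG(2,4)$ with no three collinear. This is impossible, so $j=5$. The reverse inclusion between the sets of lines follows by symmetry.
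\end{proof}

\begin{prop}\label{s4}
If $\cS$ is a polar space of rank at least $4$, or a Grassmannian with $n\geq5$, then $s=2$.
\end{prop}

\begin{proof}
Otherwise $s=4$ by Lemma \ref{s24}. Call a clique $C$ \textit{flat} if $C\setminus\{y\}$ is a subspace of $\cS_y$ for every $y\in C$. Let $K$ be a maximal clique of $\Gamma$, chosen to be large in the Grassmann case. We claim that if $x\in C\subseteq K$ and $C\setminus\{x\}$ is a subspace of $\cS_x$, then $C$ is flat.

In the polar case, this holds because $C$ is closed. In the Grassmann case, let $y\in C\setminus\{x\}$. Then $C$ is the union of the circles of $K$ on $xy$ that correspond to the points of a subspace of $\PG(V_x/y)$. By Lemma \ref{columns}, this is also a subspace of $\PG(V_y/x)$, and the claim follows.

Since $K\setminus\{x\}$ contains a solid, $K$ contains a flat clique $C$ with 86 vertices. By the claim, each $y\in C$ lies in exactly 85 flat subsets of $C$ of size 22, one for each plane of $C\setminus\{y\}$. But 22 does not divide $86\cdot85$.
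\end{proof}

We turn to $q=2$. The last step of the next proof follows the treatment of quotients of cubes in \cite[\S3]{BDFP}. The use of a group generated by one involution for each point of a geometry with three points per line is standard; see for example \cite[\S3]{Bro}.

\begin{prop}\label{alt}
Let $n\geq5$. If $\Gamma$ is connected, locally $J_2(n,2)$ and locally rank $3$ with respect to $G$, then $\Gamma\simeq\Alt(n,2)$.
\end{prop}

\begin{proof}
Each $g\in G$ induces linear isomorphisms $V_x\to V_{xg}$. A line-transitive subgroup of $\GL_n(2)$ is $2$-transitive on points unless $n=5$ and it is regular on lines \cite{Kan}, and for $n\geq5$ the only $2$-transitive subgroup is $\GL_n(2)$ \cite{CK}. Hence $G_x$ induces $\GL(V_x)$.

First we define a map $\tau_{xy}:V_x\to V_y$ for each edge $xy$. The circles in a small clique $A$ form a $3$-$(8,4,1)$ design, so they are the planes of an affine space over $\F_2$. Let $T_A$ be its space of translations. For $x\in A$, let $A_x\leq V_x$ be the $3$-space corresponding to $A$. The non-zero vectors of $A_x$ correspond to the circles of $A$ on $x$, and hence to the non-zero linear functionals on $T_A$. Under this correspondence, a line $y\in A\setminus\{x\}$ becomes the annihilator of $y-x$. So we have a linear isomorphism $A_x\to T_A^*$.

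For each small clique $A$ on $xy$, define $\tau_{xy}$ on $A_x$ to be the composite $A_x\to T_A^*\to A_y$. A vector of the $2$-space $y$ corresponds to a large clique on $xy$, and it is sent to the vector of $V_y$ corresponding to the same clique. So these maps agree on $y$, and they combine to a bijection $\tau_{xy}:V_x\to V_y$. It maps $y$ to $x$, has inverse $\tau_{yx}$, and is compatible with the action of $G$.

We claim that $\tau:=\tau_{xy}$ is linear. It is additive on every line that meets $y$. Let $w=\la a,b\ra$ be a line skew to $y$, and put $d:=a\tau+b\tau+(a+b)\tau$. Then $G_{x,y,w}$ fixes $d$, and hence fixes $d\tau^{-1}$. The stabiliser of two skew lines in $\GL(V_x)$ fixes no non-zero vector, so $d=0$.

Next, let $xyz$ be a triangle in the small clique $A$, and let $h:=\tau_{xy}\tau_{yz}\tau_{zx}$. We claim that $h=1$. The map $h$ is trivial on $A_x$. It commutes with $G_{x,y,z}$, and hence with the pointwise stabiliser $L$ of $A_x$ in $\GL(V_x)$. So the image of $h-1$ is fixed pointwise by the elements of $L$ that are trivial on $V_x/A_x$, and it therefore lies in $A_x$. Since $L$ is transitive on $V_x\setminus A_x$, the map $h-1$ is constant on that set. As $n\geq5$, the set contains three vectors with sum zero, so the constant is zero.

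Let $V:=\F_2^n$. A \textit{frame} is a pair $(x,\varphi)$, where $x$ is a vertex and $\varphi:V\to V_x$ is an isomorphism. For a line $\ell$ of $\PG(V)$, define an involution $e_\ell$ on frames by
\[
(x,\varphi)\mapsto(y,\varphi\tau_{xy}),\qquad\text{where } y=\ell\varphi.
\]
Suppose that $\ell,\ell',\ell''$ form a pencil. Their images under $\varphi$ lie in some $A_x$, where they are the annihilators of translations $t,t',t''$ with sum zero. So $e_\ell e_{\ell'}e_{\ell''}$ carries the frame around the triangle $x$, $x+t$, $x+t+t'$, and it is the identity by the previous paragraph.

Put $e(a,b):=e_{\la a,b\ra}$ if $a,b\in V$ are independent, and $e(a,b):=1$ otherwise. Then $e$ is symmetric and $e(a,b+c)=e(a,b)e(a,c)$. Expanding $e(a+c,b+d)$ in two ways shows that $e(a,d)$ commutes with $e(c,b)$. Thus the additive group $\bigwedge^2V$ acts on the frames, with $a\wedge b$ acting as $e(a,b)$.

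Fix a frame $(x,\varphi)$, and let $O$ be its orbit. Let $H\leq\GL(V_x)$ consist of the products of the maps $\tau$ along closed walks at $x$. Since $\Gamma$ is connected, $O$ contains exactly $|H|$ frames at each vertex. So $H$ is a $2$-group. It is normalised by $G_x$, and hence is trivial. Thus $\Gamma$ is the quotient of $\Alt(n,2)$ by the stabiliser $C<\bigwedge^2V$ of the frame.

A sum $\sum a_i\wedge b_i$ lies in $C$ exactly when the walk from $x$ with successive directions $\la a_i,b_i\ra$ is closed. Since $G_x$ permutes the closed walks at $x$, the subspace $C$ is invariant under $\GL(V)$. As $\bigwedge^2V$ is irreducible, $C=0$.
\end{proof}

\section{Non-collinearity graphs}\label{noncoll}

In this section, $\Gamma$ is locally the complement of the collinearity graph of a Lie geometry $\cS$. Again $\cS_x$ is the copy of $\cS$ on $\Gamma(x)$. Two of its points are collinear exactly when they are not adjacent in $\Gamma$, and $\perp$ refers to collinearity.

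Let $xyz$ be a triangle of $\Gamma$, and put $\Theta:=\Gamma(x)\cap\Gamma(y)\cap\Gamma(z)$. Distinct non-adjacent vertices $a,b\in\Theta$ span lines $\ell_x$, $\ell_y$ and $\ell_z$ of $\cS_x$, $\cS_y$ and $\cS_z$. The set $\Gamma(x)\cap\Gamma(y)$ is the complement of the subspace $y^\perp$ of $\cS_x$, and also of the subspace $x^\perp$ of $\cS_y$. Lemma \ref{lines} therefore gives
\begin{equation}\label{agree}
\ell_x\cap\Gamma(y)=\ell_y\cap\Gamma(x),
\end{equation}
and similarly for the other two edges. In particular, the three lines meet $\Theta$ in the same set. We call this set their \textit{core}; it determines all three lines.

\begin{prop}\label{copolar}
If $\cS$ has type {\rm(P)}, then $s=2$.
\end{prop}

\begin{proof}
Suppose that $s\geq3$. In $\cS_x$, choose a line $\ell$ and distinct points $p,p'\in\ell$. There are lines $m,m'$ on $p$ such that no two of $\ell,m,m'$ lie in a singular subspace. In rank 2 this holds by thickness, and in higher rank it holds because the residue of $p$ is not the union of two hyperplanes. Choose also a line $m''$ on $p'$ that lies in no singular subspace with $\ell$.

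Take $z\in m\setminus\{p\}$ and $u\in m'\setminus\{p\}$. Each is collinear with exactly one point of $m''$, so some $y\in m''\setminus\{p'\}$ is collinear with neither. Then $\{x,y,z,u\}$ is a clique of $\Gamma$. The only point of $\ell$ collinear with $z$ or $u$ is $p$, and the only one collinear with $y$ is $p'$.

For the triangle $xyz$, the line $\ell_x:=\ell$ has core $\ell_0:=\ell\setminus\{p,p'\}$, of size at least 2. By \eqref{agree}, $\ell_y=\ell_0\cup\{p,p''\}$ for some $p''\notin\Gamma(x)$. In $\cS_y$, the point $z$ is collinear with $p$ but not with the points of $\ell_0$, so $p''\in\Gamma(z)$. By \eqref{agree} again, $\ell_z=\ell_0\cup\{p',p''\}$.

The vertex $u$ is adjacent to all of $\ell_0$. By (L1), it is therefore adjacent to exactly one member of each of the pairs $\{p,p'\}$, $\{p,p''\}$ and $\{p',p''\}$. This is impossible.
\end{proof}

\begin{prop}\label{copara}
The geometry $\cS$ does not have type {\rm(G)}.
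\end{prop}

\begin{proof}
Suppose that it does. Let $k$ be the valency of the collinearity graph, and let $\mu$ be the number of points collinear with two given non-collinear points. For distinct collinear points $p$ and $y$, let $t$ be the number of lines on $p$ that are not contained in $y^\perp$. With $[i]:=(q^i-1)/(q-1)$, these numbers are as follows.
\[
\begin{array}{llll}
\hline
\cS & k & t & \mu\\
\hline
\text{Grassmannian} & q(q+1)[n-2] & q^2[n-3] & (q+1)^2\\
D_{5,5}(q) & q(q^2+1)[5] & q^4[3] & (q^2+1)[3]\\
E_{6,1}(q) & q(q^3+1)[8] & q^6[5] & (q^3+1)[4]\\
\hline
\end{array}
\]

Fix a triangle $xyz$, and consider the cores of size $q$. For such a core, let $p_x$, $p_y$ and $p_z$ be the remaining points of $\ell_x$, $\ell_y$ and $\ell_z$. Let $\alpha$ be the number of these cores with $p_x$ adjacent to $z$, and let $\beta$ be the number with $p_y$ adjacent to neither $x$ nor $z$.

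If $p_x$ is adjacent to $z$, then $p_x=p_z$ by \eqref{agree}, and this vertex is not adjacent to $y$. So $p_y$ differs from $p_x$ and $p_z$, and by \eqref{agree} it is adjacent to neither $x$ nor $z$. Thus $\alpha\leq\beta$.

In $\cS_x$, there are $k-\mu$ points $p\neq y$ in $y^\perp\setminus z^\perp$. Each is on $t$ lines that meet $y^\perp$ only in $p$, and at most $\mu$ of these lines meet $z^\perp$. So $\alpha\geq(k-\mu)(t-\mu)$. Counting in $\cS_y$ gives $\beta\leq\mu t$. Except for the Grassmannian with $(q,n)=(2,5)$, the table shows that $k>3\mu$ and $t\geq2\mu$, whence $\alpha>\beta$.

In the remaining case, $\alpha\geq33\cdot3=99$. The skew lines $x$ and $z$ of $\PG(4,2)$ have nine transversals $p$. A pencil on $p$ that contributes to $\beta$ has its centre on neither $x$ nor $z$, and its plane contains neither. There are $1\cdot5$ such pencils, so $\beta\leq45$, again a contradiction.
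\end{proof}

\begin{proof}[Proof of Theorem \ref{grass}]
The graph $\Alt(n,2)$ is locally $J_2(n,2)$, and it is locally rank 3 with respect to the group generated by the translations and $\GL_n(2)$. The three parts now follow from Propositions \ref{s4}, \ref{alt} and \ref{copara}.
\end{proof}

\section{Graphs defined by forms over small fields}\label{forms}

In this section, $V$ is one of the spaces of \S\ref{graphs}, with its forms $B$ and $Q$. Thus $V$ is orthogonal over $\F_3$, unitary over $\F_4$, or orthogonal of even dimension over $\F_2$, $\F_4$ or $\F_8$. \textit{We assume throughout that $\dim V$ is sufficiently large.} In particular, the results may also be applied to non-degenerate subspaces of small codimension.

Here $\perp$ denotes orthogonality, and a bar on a scalar denotes conjugation in the unitary case and the identity otherwise. A \textit{semi-isometry} is a $\sigma$-semilinear bijection $g$, for some field automorphism $\sigma$, with $B(ug,vg)=B(u,v)^\sigma$ and $Q(vg)=Q(v)^\sigma$.

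We often need to solve a few linear equations and then correct the value of $Q$.

\begin{lemma}\label{generic}
Let $U\leq V$ with $\dim U\leq4$, let $v\in V$, and let $\rho$ be a value of $Q$. Let $Y$ be the set of vectors $v'\in(v+U^\perp)\setminus U$ with $Q(v')=\rho$. Then $Y$ is non-empty, and $v$ lies in the additive group that it generates. In characteristic $2$, the vector $v$ is a sum of three elements of $Y$.
\end{lemma}

\begin{proof}
Choose a non-degenerate subspace $W$ of $(U+\la v\ra)^\perp$ with a hyperbolic basis $e_1,f_1,e_2,f_2$, and put $\theta:=\rho-Q(v)$. There are non-zero $u\in W$ with $Q(u)=\theta$, and $v+u\in Y$ for each of them. Over $\F_3$, use $u$ and $-u$. In the unitary case, use the three non-zero multiples of $u$. Otherwise, use $e_1+\theta f_1$, $e_2+\theta f_2+\theta f_1$ and their sum.
\end{proof}

In particular, $U^\perp$ is spanned by the vectors in it with any given value of $Q$.

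\subsection{Automorphisms of neighbourhoods}

\begin{lemma}\label{vectors}
Let $\epsilon=\pm1$, and let $\Sigma$ be the graph on the non-zero singular vectors of $V$ in which $c$ and $c'$ are adjacent when $B(c,c')=\epsilon$. Every automorphism of $\Sigma$ is induced by a semi-isometry. If it fixes each singular point, then it is a scalar multiplication.
\end{lemma}

\begin{proof}
By Lemma \ref{generic}, distinct vertices have a common neighbour if and only if they are linearly independent. So an automorphism permutes the singular points. It preserves orthogonality, since two points are non-orthogonal exactly when they contain adjacent vectors. By the fundamental theorem for polar spaces \cite[Chapter 8]{Tits}, it acts on points as a $\sigma$-semilinear map $g$ that multiplies the forms by a constant $\kappa$. If all points are fixed, we take $g=1$.

The automorphism has the form $c\mapsto\lambda_c(cg)$, and $\lambda_c\overline{\lambda_{c'}}\kappa=1$ whenever $c$ and $c'$ are adjacent. So vertices with a common neighbour have the same value of $\lambda$. Hence $\lambda$ is constant, and $\lambda g$ is a semi-isometry.
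\end{proof}

\begin{lemma}\label{autN}
Let $V$ be orthogonal over $\F_3$ or unitary over $\F_4$. Every automorphism of the neighbourhood of a vertex in $\overline{N(V)}$ is induced by a semi-isometry fixing that vertex. Every automorphism of $N(V)$ is induced by a semi-isometry.
\end{lemma}

\begin{proof}
Let $y$ be a unit vector. The neighbours of $\la y\ra$ in $\overline{N(V)}$ are the points $\la y+c\ra$, where $c$ is a non-zero singular vector of $y^\perp$. Two of them are orthogonal exactly when $B(c,c')=-1$. So the first claim follows from Lemma \ref{vectors}, applied to $y^\perp$.

A unit point of $y^\perp$ is determined by the singular vectors of $y^\perp$ that are orthogonal to it. So an automorphism of $N(V)$ fixing $\la y\ra$ and all of the points $\la y+c\ra$ is trivial. The second claim follows, as the isometries are transitive on unit points.
\end{proof}

For the graphs $F^\varepsilon_{2m}(q)$, we first recover $V$ from its non-singular points. This is the reconstruction of a polar space from the complement of a hyperplane, due to Cohen and Shult \cite{CS}.

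\begin{lemma}\label{nonsing}
Let $V$ be orthogonal over $\F_4$ or $\F_8$. A permutation of the non-singular points that preserves orthogonality is induced by a semi-isometry.
\end{lemma}

\begin{proof}
Let $Z$ be the set of singular points. On a totally isotropic line, $Q$ is the square of a linear form. So $Z$ is a subspace of the symplectic polar space that meets every line. By Lemma \ref{lines}, the permutation preserves the family of sets $\ell\setminus Z$, where $\ell$ is a totally isotropic line not contained in $Z$.

Every $p\in Z$ lies on such a line $\ell$. A non-singular point is orthogonal to $p$ exactly when it is orthogonal to none or all of the points of $\ell\setminus Z$. Moreover, $p^\perp\setminus Z$ spans $p^\perp$, and so determines $p$. Hence the permutation extends to all points, compatibly with the map $p\mapsto p^\perp\setminus Z$.

By Lemma \ref{generic}, a point lies on the line spanned by $p$ and $p'$ exactly when it is orthogonal to all of $\{p,p'\}^\perp\setminus Z$. So the extension is a collineation of $\PG(V)$ preserving the quadric $Z$. Every scalar is a square, so it is induced by a semi-isometry.
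\end{proof}

\begin{lemma}\label{autF}
Let $\Delta$ be $F^\varepsilon_{2m}(q)$ or its complement, where $q\in\{4,8\}$. Every automorphism of $\Lambda:=\Delta(0)$ is induced by a semi-isometry of $Q$.
\end{lemma}

\begin{proof}
Let $R$ be the set of non-zero elements of $\F_q$ of trace zero. Then $\Lambda$ consists either of the non-zero singular vectors, or of the vectors $a$ with $Q(a)\in R$. Let $\varphi$ be a permutation of $\Lambda$ preserving tangency.

Suppose first that $\Lambda$ consists of singular vectors, or that $q=4$. Then $Q$ takes a constant value $\rho\in\F_2$ on $\Lambda$, and $a,b\in\Lambda$ are tangent exactly when $B(a,b)\in\F_2$. Let $a\neq b$ be tangent. We claim that $B(a,b)=\rho$ if and only if some $c\in\Lambda\setminus\{a,b\}$ is tangent to every element of $\Lambda$ that is tangent to both $a$ and $b$.

If $B(a,b)=\rho$, take $c=a+b$. Suppose that $B(a,b)=\rho+1$ and that $c$ exists. Then $a$ and $b$ are independent. By Lemma \ref{generic}, $B(c,v)\in\F_2$ for all $v\in V$ with $B(a,v),B(b,v)\in\F_2$. This forces $c=a+b$. But $Q(a+b)=\rho+1$, a contradiction.

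So $\varphi$ preserves each of the relations $B=0$ and $B=1$. If $\rho=0$, we apply Lemma \ref{vectors}. If $\rho=1$, then each non-singular point contains exactly one vector of $\Lambda$, and we apply Lemma \ref{nonsing}.

It remains to treat $q=8$ with $\Lambda=\{a:Q(a)\in R\}$. Here $R=\{\eta,\eta^2,\eta^4\}$, where $\eta^3=\eta+1$. A non-singular point $\la a\ra$ with $Q(a)=1$ contains the three vectors $\alpha a$ of $\Lambda$, where $\alpha\in R$.

Any coset of a subspace of codimension at most 2 is a union of translates $v+W$ with $v\in W^\perp$, where $W$ is non-degenerate of codimension at most 4. So the values of $Q$ on such cosets become uniformly distributed as $m\to\infty$. Consider the proportion of $\Lambda$ that is tangent to two given vectors of $\Lambda$. By \eqref{tangent}, it tends to $1/16$ if the vectors are independent, and to a multiple of $1/24$ if they are dependent. Since $m$ is large, $\varphi$ permutes the non-singular points.

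Let $Q(a)=Q(b)=1$ and $\alpha,\gamma\in R$. Solving \eqref{tangent} shows that $\alpha a$ and $\gamma b$ are tangent for exactly the following values of $B(a,b)$.
\[
\begin{array}{c|cccc}
\{\alpha,\gamma\} & \{\alpha\} & \{\eta,\eta^2\} & \{\eta^2,\eta^4\} & \{\eta^4,\eta\}\\
\hline
B(a,b) & 0,\ \alpha^{-2} & \eta^3,\ \eta^6 & \eta^6,\ \eta^5 & \eta^5,\ \eta^3
\end{array}
\]
The number of tangent pairs $(\alpha a,\gamma b)$ is thus 3 if $B(a,b)=0$, and is 0 or 5 otherwise. So $\varphi$ preserves orthogonality of points. By Lemma \ref{nonsing}, we may assume that it fixes every non-singular point.

Now $\varphi$ acts on the three vectors of each point by a permutation of $R$. By the table, orthogonal points give the same permutation. Any two non-singular points are orthogonal to a third, so all points give the same permutation. When $B(a,b)=\eta^6$, the tangency relation on $R$ is the path $\eta,\eta^2,\eta^4$ with a loop at $\eta^4$. This has no non-trivial automorphism, so $\varphi=1$.
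\end{proof}

\subsection{Non-existence}
These lemmas allow us to apply the following general obstruction.

\begin{lemma}\label{flip}
Let $\Delta$ be a graph with an edge, and let $A\leq\Aut(\Delta)$ be vertex-transitive. Suppose that $A_v$ induces the full automorphism group of $\Delta(v)$. If a locally $\Delta$ graph exists, then some element of $A$ interchanges two adjacent vertices and fixes all of their common neighbours.
\end{lemma}

\begin{proof}
Let $\Gamma$ be locally $\Delta$, and choose an isomorphism $f_x:\Gamma(x)\to\Delta$ for each vertex $x$. For each edge $xy$, the hypotheses give an isomorphism $r_{xy}\in f_xAf_y^{-1}$ from $\Gamma(x)$ to $\Gamma(y)$ that maps $y$ to $x$ and fixes $\Gamma(x)\cap\Gamma(y)$ pointwise. Let $xyz$ be a triangle. Then $r_{xy}r_{yz}r_{zx}\in f_xAf_x^{-1}$ interchanges $y$ and $z$, and it fixes their common neighbours in $\Gamma(x)$.
\end{proof}

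\begin{prop}\label{none}
No graph is locally $\Delta$ if $\Delta$ is one of the following.
\begin{itemize}
\item[(i)] $N^\varepsilon_{2m}(2)$.
\item[(ii)] $\overline{N(V)}$, where $V$ is orthogonal over $\F_3$ or unitary over $\F_4$.
\item[(iii)] $F^\varepsilon_{2m}(q)$ or its complement, where $q\in\{4,8\}$.
\end{itemize}
\end{prop}

\begin{proof}
In (i) and (ii), let $A$ be induced by the semi-isometries of $V$. In (iii), let $A$ be induced by the semi-isometries of the alternating form $B$ alone. In (i), the neighbourhood of $y$ is the polar graph $\Sp_{2m-2}(2)$ of $y^\perp/\la y\ra$, and $A_y$ induces the whole symplectic group on it. Together with Lemmas \ref{autN} and \ref{autF}, this shows that Lemma \ref{flip} applies in each case. So suppose that $g$ interchanges adjacent vertices $y$ and $z$ and fixes their common neighbours.

(i) By Lemma \ref{generic} with $U=\la y,z\ra$, the vector $y$ is a sum of three common neighbours. So $yg=y$, a contradiction.

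(ii) Regard $y$ and $z$ as unit vectors, and write $yg=\alpha z$. For $\gamma\neq0$, let
\[
C_\gamma:=\{v\in V:B(v,y)=1,\ B(v,z)=\gamma\}.
\]
A unit vector $v\in C_\gamma\setminus\la y,z\ra$ spans a common neighbour, so $vg$ is a multiple of $v$. Since $B(vg,yg)=1$, we have $vg=(\overline\alpha\gamma)^{-1}v$. By Lemma \ref{generic} and additivity, this equation holds on all of $C_\gamma$, and hence on $\la y,z\ra^\perp$. This is absurd, since there are at least two choices of $\gamma$.

(iii) We may assume that $y=0$. Then $g$ maps the form $Q_b$ to $Q_{z+bg}$, so $b+bg=z$ for each common neighbour $b$. Choose $\beta=0$ if $\Delta=F^\varepsilon_{2m}(q)$, and $\beta\notin\F_2$ otherwise. By \eqref{tangent}, every $b\notin\la z\ra$ with $Q(b)=Q(z)$ and $B(z,b)\in\{\beta,\beta+1\}$ is a common neighbour.

Taking sums of three such vectors as in Lemma \ref{generic}, we see that $b+bg=z$ for all $b$ with $B(z,b)\in\{\beta,\beta+1\}$. So $g$ fixes $z^\perp$ pointwise. Hence $g$ is linear, and there is a vector $c$ with $b+bg=B(z,b)c$ for all $b$. Then $\beta c=z=(\beta+1)c$, and so $z=0$, a contradiction.
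\end{proof}

\subsection{Uniqueness}
In the two remaining cases, we label the vertices at distance 2 from a given vertex by vectors.

\begin{prop}\label{tower}
Let $V$ be orthogonal over $\F_3$ or unitary over $\F_4$. A connected locally $N(V)$ graph $\Gamma$ is isomorphic to $N(\la e\ra\perp V)$, where $e$ is a unit vector.
\end{prop}

\begin{proof}
Fix a vertex $x$, and identify $\Gamma(x)$ with $N(V)$. Let $y\in\Gamma(x)$. By Lemma \ref{autN} applied to $y^\perp$, we can identify $\Gamma(y)$ with $N(\la e\ra\perp y^\perp)$ so that $x=\la e\ra$ and the common neighbours of $x$ and $y$ keep their names. The other vertices are the points $\la e+c\ra$. This gives a bijection $\psi_y$ from $\Gamma(y)\cap\Gamma_2(x)$ to the set of non-zero singular vectors of $y^\perp$, with the following properties.
\begin{itemize}
\item[(a)] $w$ is adjacent to $v\in\Gamma(x)\cap\Gamma(y)$ if and only if $v\perp w\psi_y$.
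\item[(b)] $w$ is adjacent to $w'$ if and only if $B(w\psi_y,w'\psi_y)=-1$.
\end{itemize}
Any non-zero scalar multiple of $\psi_y$ has the same properties.

Let $y,z\in\Gamma(x)$ be adjacent. By (a), both $\psi_y$ and $\psi_z$ map their common domain onto the set of non-zero singular vectors of $\la y,z\ra^\perp$. The vectors $w\psi_y$ and $w\psi_z$ are orthogonal to the same unit points of this space, so they are proportional. By (b) and Lemma \ref{vectors}, the ratio does not depend on $w$.

For $w\in\Gamma_2(x)$, put $M(w):=\Gamma(x)\cap\Gamma(w)$. Let $y\in M(w)$ and $c:=w\psi_y$. By Lemma \ref{generic}, any four vectors are orthogonal to a common unit point. In particular, the unit points of $c^\perp$ induce a connected graph. By (a) and the previous paragraph, each such point $y'$ lies in $M(w)$ and has $w\psi_{y'}\in\la c\ra$. The sets of unit points arising in this way from two choices of $y$ intersect. Hence $\la c\ra$ depends only on $w$, and $M(w)$ is the set of unit points of $c^\perp$.

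Fix $w_0\in\Gamma_2(x)$. Scale the maps $\psi_y$ with $y\in M(w_0)$ so that they agree at $w_0$. For each $w$, the graph $M(w)\cap M(w_0)$ is non-empty and connected, so these maps combine to a map $\psi$ on $\Gamma_2(x)$. Any two vertices of $\Gamma_2(x)$ lie in the domain of one of them, and each non-zero singular vector lies in the image of one of them. So $\psi$ is a bijection onto the non-zero singular vectors of $V$, and it satisfies (b).

Thus $x\mapsto\la e\ra$ and $w\mapsto\la e+w\psi\ra$ identify the ball of radius 2 about $x$ with $N(\la e\ra\perp V)$. This graph is regular of the same valency as $\Gamma$, so it is all of $\Gamma$.
\end{proof}

\begin{prop}\label{binary}
Let $\Gamma$ be connected and locally $\Delta$. If $\Delta$ is $\overline{\Sp_{2m}(2)}$ or $\overline{\Or^\varepsilon_{2m}(2)}$, then $\Gamma\simeq\Tay(\Delta)$. If $\Delta$ is $\overline{N^\varepsilon_{2m}(2)}$, then $\Gamma\simeq\overline{\VO^\varepsilon_{2m}(2)}$.
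\end{prop}

\begin{proof}
Let $X\subseteq V=\F_2^{2m}$ be the vertex set of $\Delta$, so that adjacency means $B(u,v)=1$. Let $X_0:=X$ in the first two cases, and let $X_0$ be the set of non-zero singular vectors in the third. Fix a vertex $x$, and identify $\Gamma(x)$ with $X$.

Let $y\in X$. The graph $\Gamma(y)$ lies in a second copy $V_y$ of $V$. By Lemma \ref{generic}, the set $\Lambda:=\Gamma(x)\cap\Gamma(y)$ spans both $V$ and $V_y$, and it has the same Gram matrix in each. So the identity on $\Lambda$ extends to an isomorphism $r:V_y\to V$ preserving $B$. In the orthogonal cases, $r$ also preserves $Q$, because it does so on $\Lambda$. It maps $x$ to $y$, as $y$ is the only vector having inner product 1 with all of $\Lambda$.

Put $w\psi_y:=wr+y$. Then $\psi_y$ is a bijection from $\Gamma(y)\cap\Gamma_2(x)$ to $(X_0\cap y^\perp)\setminus\{y\}$, with the following properties.
\begin{itemize}
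\item[(a)] $w$ is adjacent to $v\in\Lambda$ if and only if $v\perp w\psi_y$.
\item[(b)] $w$ is adjacent to $w'$ if and only if $B(w\psi_y,w'\psi_y)=1$.
\end{itemize}
Suppose that $y,z\in X$ are adjacent neighbours of $w\in\Gamma_2(x)$. By (a), $w\psi_y+w\psi_z$ is orthogonal to $y$, to $z$, and to their common neighbours in $X$. These vectors span $V$, so $w\psi_y=w\psi_z$.

For $c\in X_0$, let $X_c:=(X\cap c^\perp)\setminus\{c\}$. By Lemma \ref{generic}, each $X_c$ is connected and any two of these sets intersect. As in the previous proof, it follows that $c:=w\psi_y$ depends only on $w$, and that $\Gamma(x)\cap\Gamma(w)=X_c$. It also follows that $w\mapsto c$ is a bijection $\Gamma_2(x)\to X_0$ satisfying (b).

In the third case, the maps $x\mapsto0$, $v\mapsto v$ and $w\mapsto c$ identify the ball of radius 2 about $x$ with $\overline{\VO^\varepsilon_{2m}(2)}$. This graph is regular of valency $|X|$, so it is all of $\Gamma$.

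In the first two cases, the maps $x\mapsto(0,1)$, $v\mapsto(v,0)$ and $w\mapsto(c,1)$ identify the ball with $\Tay(\Delta)$ minus the vertex $(0,0)$. So each $w\in\Gamma_2(x)$ has exactly one neighbour $w^*$ at distance 3 from $x$. Let $k$ be the valency of $\Delta$. The $k$ common neighbours of $w$ and $w^*$ lie in $\Gamma_2(x)$, where $w$ has exactly $k$ neighbours. So adjacent vertices of $\Gamma_2(x)$ give the same vertex $w^*$. Since $\Gamma_2(x)\simeq\Delta$ is connected, $w^*$ is constant, and $\Gamma\simeq\Tay(\Delta)$.
\end{proof}

\section{Locally rank 3 graphs}\label{final}

We can now prove the main theorems. We choose $k_0$ to exceed the orders of the finitely many local graphs that are set aside below.

\begin{proof}[Proof of Theorem \ref{free}]
The graphs in Table \ref{tab} have the stated local graphs by \S\ref{graphs} and Theorem \ref{known}. Conversely, let $\Gamma$ be connected and locally $\Delta$. We may assume that $\Delta$ or $\overline\Delta$ is listed in Theorem \ref{list}. The case $\Delta=\overline T_n$ is covered by Theorem \ref{known}.

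Let $\Delta$ be the collinearity graph of a Lie geometry. By hypothesis, this geometry is neither a generalised quadrangle nor a Grassmannian over $\F_2$. Lemma \ref{s24} leaves only finitely many polar spaces of rank 3 and finitely many geometries $D_{5,5}(q)$ and $E_{6,1}(q)$. In all other cases, Proposition \ref{s4} shows that $\Delta$ is $\Sp_{2m}(2)$ or $\Or^\pm_{2m}(2)$, and Theorem \ref{known} applies.

If $\overline\Delta$ is the collinearity graph of a Lie geometry, then $\overline\Delta$ is $\Sp_{2m}(2)$ or $\Or^\pm_{2m}(2)$ by Propositions \ref{copolar} and \ref{copara}. For large $m$, Proposition \ref{binary} applies.

Finally, suppose that $\Delta$ or $\overline\Delta$ is $N(V)$ or $F^\pm_{2m}(q)$. The field has at most 8 elements, so the dimension is large with finitely many exceptions. Propositions \ref{none}, \ref{tower} and \ref{binary} cover all of these graphs.
\end{proof}

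For generalised quadrangles we could quote the classification of flag-transitive extensions (see \cite{DGMP}), but a short argument is enough for large orders.

\begin{proof}[Proof of Theorem \ref{main}]
The listed graphs have the required properties by \S\ref{graphs} and \cite{BDFP}. Conversely, let $\Gamma$ be locally rank 3 with respect to $G$, with almost simple primitive local action. By \cite[Lemmas 5.1 and 5.2]{BDFP}, the group $G$ is vertex-transitive, and $\Gamma$ is locally an orbital graph $\Delta$ of the local action. We may assume that this action is as in Theorem \ref{list}.

If $\Delta=T_n$ with $n>24$, then $\Gamma$ is a halved cube or a halved folded cube by \cite[Theorem 1.1]{BDFP}. If $\Delta=J_2(n,2)$ with $n\geq5$, then $\Gamma\simeq\Alt(n,2)$ by Theorem \ref{grass}.

Suppose that $\Delta$ is the collinearity graph of a generalised quadrangle of type (P), and let $C$ be a circle. Each $G_x$ is transitive on the circles on $x$, so $G_C$ is transitive on $C$. For $s>22$, the stabiliser of $x\in C$ in $G_C^C$ is $2$-transitive on the line $C\setminus\{x\}$, with socle $\PSL_2(s)$, or $\PSU_3(q)$ where $s=q^3$. So $G_C^C$ is $3$-transitive of degree $s+2>24$. But in a $3$-transitive group of degree greater than 24, a point stabiliser is alternating, symmetric, soluble, or $\GL_d(2)$ with $d\geq5$ \cite[Chapter 7]{Cam}. Thus $s\leq22$, which leaves only finitely many $\Delta$.

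In every other case, Theorem \ref{free} applies, and each graph in Table \ref{tab} appears in (i)--(v).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDFP} J. Bamberg, A. Devillers, J. B. Fawcett and C. E. Praeger, Locally triangular graphs and rectagraphs with symmetry, \textit{J. Combin. Theory Ser. A} 133 (2015), 1--28; arXiv:1407.8312.

\bibitem{Ban} E. Bannai, Maximal subgroups of low rank of finite symmetric and alternating groups, \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 18 (1972), 475--486.

\bibitem{Bro} A. E. Brouwer, Some locally Kneser graphs, \textit{Electron. J. Combin.} 31 (2024), P4.19.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \textit{Distance-Regular Graphs}, Springer, 1989.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \textit{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{BH} F. Buekenhout and X. Hubaut, Locally polar spaces and related rank 3 groups, \textit{J. Algebra} 45 (1977), 391--434.

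\bibitem{Cam} P. J. Cameron, \textit{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{CK} P. J. Cameron and W. M. Kantor, 2-transitive and antiflag transitive collineation groups of finite projective spaces, \textit{J. Algebra} 60 (1979), 384--422.

\bibitem{Chen} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620 (2026).

\bibitem{CS} A. M. Cohen and E. E. Shult, Affine polar spaces, \textit{Geom. Dedicata} 35 (1990), 43--76.

\bibitem{CP} H. Cuypers and A. Pasini, Locally polar geometries with affine planes, \textit{European J. Combin.} 13 (1992), 39--57.

\bibitem{DGMP} A. Del Fra, D. Ghinelli, T. Meixner and A. Pasini, Flag-transitive extensions of $C_n$ geometries, \textit{Geom. Dedicata} 37 (1991), 253--273.

\bibitem{HS} J. I. Hall and E. E. Shult, Locally cotriangular graphs, \textit{Geom. Dedicata} 18 (1985), 113--159.

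\bibitem{Hug} D. R. Hughes, On $t$-designs and groups, \textit{Amer. J. Math.} 87 (1965), 761--778.

\bibitem{Kan} W. M. Kantor, Line-transitive collineation groups of finite projective spaces, \textit{Israel J. Math.} 14 (1973), 229--235.

\bibitem{KL} W. M. Kantor and R. A. Liebler, The rank 3 permutation representations of the finite classical groups, \textit{Trans. Amer. Math. Soc.} 271 (1982), 1--71.

\bibit{}{}
\bibitem{LS} M. W. Liebeck and J. Saxl, The finite primitive permutation groups of rank three, \textit{Bull. London Math. Soc.} 18 (1986), 165--172.

\bibitem{MPS} A. Munemasa, D. V. Pasechnik and S. V. Shpectorov, A local characterization of the graphs of alternating forms and the graphs of quadratic forms over GF(2), in \textit{Finite Geometry and Combinatorics}, London Math. Soc. Lecture Note Ser. 191, 1993, 303--317.

\bibitem{Pas3} D. V. Pasechnik, On some locally 3-transposition graphs, in \textit{Finite Geometry and Combinatorics}, London Math. Soc. Lecture Note Ser. 191, 1993, 319--325.

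\bibitem{PasPolar} D. V. Pasechnik, Extending polar spaces of rank at least 3, \textit{J. Combin. Theory Ser. A} 72 (1995), 232--242.

\bibitem{PasU} D. V. Pasechnik, The triangular extensions of a generalized quadrangle of order $(3,3)$, \textit{Bull. Belg. Math. Soc. Simon Stevin} 2 (1995), 509--518.

\bibitem{Tits} J. Tits, \textit{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.

\end{thebibliography}

\end{document}
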